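\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bbA{\mathbb{A}}
\def\U{\mathscr{U}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{A short proof of the homomorphic sensing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_1,\tau_2$ be endomorphisms of $k^m$, where $k$ is an infinite field. A theorem of Tsakiris gives a determinantal condition under which two vectors $v_1,v_2$ of a general $n$-dimensional subspace $V$ with $\tau_1(v_1)=\tau_2(v_2)$ must coincide. We prove this theorem by elementary linear algebra over $k$, by perturbing a subspace $V$ that maximizes the dimension of $\tau_1(V)+\tau_2(V)$. The unlabeled sensing theorem follows in a few more lines.
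\end{abstract}

\maketitle

\section{Introduction}

The \emph{unlabeled sensing} theorem of \citet{UHV18} states that a vector in a general\footnote{A property holds for a \emph{general} subspace if it holds on a dense Zariski open subset of the Grassmannian.} $n$-dimensional subspace of $\mathbb{R}^m$ is determined by any $2n$ of its coordinates, even when one is not told which coordinates these are or in what order they come. \citet{Tsakiris} derived this from a theorem about two arbitrary linear maps, and named the resulting framework \emph{homomorphic sensing}. The purpose of this note is to give a short and self-contained proof of his theorem.

Fix an infinite field $k$, integers $1\le n\le m/2$, endomorphisms $\tau_1,\tau_2$ of $k^m$, and an idempotent endomorphism $\rho$ with $\im(\rho)=\im(\tau_2)$. Write $T_1,T_2,R$ for their matrices and $x$ for the column of variables $x_1,\dots,x_m$. The $2\times2$ minors of $[RT_1x\ \ T_2x]$ cut out a closed subscheme $Y_{\rho\tau_1,\tau_2}$ of $\bbA^m_k=\Spec k[x]$. For a subspace $K\subseteq k^m$ let $\overline{K}\subseteq\bbA^m_k$ be the corresponding linear subscheme, and put
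$$U_{\rho\tau_1,\tau_2}=Y_{\rho\tau_1,\tau_2}\setminus\Big(\overline{\ker(\rho\tau_1-\tau_2)}\cup\overline{\ker(\rho\tau_1)}\cup\overline{\ker(\tau_2)}\Big).$$
We denote by $\Gr(n,m)$ the set of $n$-dimensional subspaces of $k^m$ with its Zariski topology; it is irreducible because $k$ is infinite. The result to be proved is Theorem 1 of \citet{Tsakiris}:

\begin{thm}[Tsakiris]\label{thm:main}
Assume that $\dim U_{\rho\tau_1,\tau_2}\le m-n$, that $\rank(\tau_2)\ge 2n$ and that $\rank(\tau_1)\ge n$. Then $\Gr(n,m)$ has a dense open subset $\U$ such that, whenever $V\in\U$ and $v_1,v_2\in V$ satisfy $\tau_1(v_1)=\tau_2(v_2)$, we have $v_1=v_2$.
\end{thm}

There is an obvious source of solutions to $\tau_1(v_1)=\tau_2(v_2)$. If $\rank(\tau_1-\lambda\tau_2)<n$ for some $\lambda\in k$, then every $V\in\Gr(n,m)$ contains a non-zero $v$ with $\tau_1(v)=\tau_2(\lambda v)$. We obtain Theorem \ref{thm:main} by showing that a general $V$ has no other solutions:

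\begin{thm}\label{thm:rank}
Assume that $\rank(\tau_2)\ge2n$. Then $\Gr(n,m)$ has a dense open subset $\U$ with the following property. If $V\in\U$ and $v_1,v_2\in V$ are not both zero and satisfy $\tau_1(v_1)=\tau_2(v_2)$, then $v_2=\lambda v_1$ for some $\lambda\in k$ with $\rank(\tau_1-\lambda\tau_2)<n$.
\end{thm}

Thus, when $\rank(\tau_2)\ge 2n$, the conclusion of Theorem \ref{thm:main} holds if and only if
\begin{equation}\label{eq:rank}
\rank(\tau_1-\lambda\tau_2)\ge n\quad\text{for every }\lambda\in k\setminus\{1\}.
\end{equation}

Ranks of this kind are easy to bound for permutations, so Theorem \ref{thm:rank} leads directly to unlabeled sensing in the form given by \citet[Corollary 1]{Tsakiris}. A \emph{coordinate projection} is an endomorphism whose matrix is diagonal with entries in $\{0,1\}$; for a \emph{signed} one the entries lie in $\{0,1,-1\}$.

\begin{cor}\label{cor:unlabeled}
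A general $V\in\Gr(n,m)$ has the following property. Let $\pi_1,\pi_2$ be permutations of the coordinates of $k^m$, and let $\rho_1,\rho_2$ be signed coordinate projections with $\rank(\rho_1)\ge n$ and $\rank(\rho_2)\ge2n$. If $v_1,v_2\in V$ satisfy $\rho_1\pi_1(v_1)=\rho_2\pi_2(v_2)$, then $v_1=\pm v_2$. If $\rho_1,\rho_2$ are unsigned, then $v_1=v_2$.
\end{cor}

The original proof of Theorem \ref{thm:main} treats the case where one map is the identity through three lemmas on Jordan bases over $\bar k$. It reduces to that case by general linear sections, a flag variety and Chevalley's theorem. Over $\mathbb{R}$ and $\mathbb{C}$, \citet{PT21} removed $\rho$ from the statement by an argument with filtrations, and over $\mathbb{C}$ they showed that their dimension condition is necessary. Their proof still uses flag varieties and the last of the Jordan basis lemmas. \citet{Dokmanic} gave a simple proof for automorphisms with $\tau_1^{-1}\tau_2$ diagonalizable; see also \citet{TP19}. For earlier work in linear algebra on subspaces $V$ with $\dim(V+\tau(V))=2\dim V$, see \citet{BH84} and \citet{Sourour}.

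The proof below needs no normal form, no field extension and no reduction to a special case. Its one tool, Lemma \ref{lem:perturb}, is an instance of an observation of \citet{Flanders}: in a linear space of matrices over a large enough field, every member sends the kernel of a member of maximal rank into the image of that member. See \citet[Lemma 2.3]{dSP} for a modern account. We include the few lines that prove it. Our contribution is to apply this observation to the matrices $[T_1A\ \ T_2A]$ with $A\in k^{m\times n}$, where it replaces all of the constructions above.

\section{Proof of Theorem \ref{thm:main}}\label{section:main}

By Theorem \ref{thm:rank}, which is proved in \S\ref{section:rank}, it suffices to check \eqref{eq:rank}. For $\lambda=0$ this is the hypothesis on $\tau_1$. Let $\lambda\ne0,1$ and $K=\ker(\tau_1-\lambda\tau_2)$; we need $\dim_kK\le m-n$. This is clear if $K\subseteq\ker(\tau_2)$, so assume otherwise.

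Since $\rho\tau_2=\tau_2$, on $K$ we have
$$\rho\tau_1=\lambda\tau_2\qquad\text{and}\qquad\rho\tau_1-\tau_2=(\lambda-1)\tau_2.$$
Hence $\overline{K}\subseteq Y_{\rho\tau_1,\tau_2}$, and each of the three kernels removed from $Y_{\rho\tau_1,\tau_2}$ meets $K$ exactly in $K\cap\ker(\tau_2)$. So $U_{\rho\tau_1,\tau_2}$ contains $\overline{K}\setminus\overline{\ker(\tau_2)}$, a non-empty open subset of the affine space $\overline{K}$. Therefore $\dim_kK\le\dim U_{\rho\tau_1,\tau_2}\le m-n$. \qed

\begin{remark}
The only property of $\rho$ that we used is $\rho\tau_2=\tau_2$. Taking $\rho=\id$ gives the version of \citet[Theorem 1]{PT21}, over any infinite field.
\end{remark}

\section{Proof of Theorem \ref{thm:rank}}\label{section:rank}

For $V\in\Gr(n,m)$ put $W_V=\tau_1(V)+\tau_2(V)$, and let $r$ be the largest value of $\dim W_V$.

\begin{lem}\label{lem:perturb}
Suppose that $\dim W_V=r$ and that $\tau_1v_1=\tau_2v_2$ with $v_1,v_2\in V$. Then $\tau_1\phi v_1-\tau_2\phi v_2\in W_V$ for every endomorphism $\phi$ of $k^m$.
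\end{lem}

\begin{proof}
Suppose that $w=\tau_1\phi v_1-\tau_2\phi v_2$ is not in $W_V$. Choose $a_i,b_i\in V$ such that the $r$ vectors $\tau_1a_i+\tau_2b_i$ form a basis of $W_V$, and put $g_t=\id+t\phi$ for $t\in k$. At $t=0$ the map $g_t$ is invertible and the $r+1$ vectors
$$w,\qquad\tau_1g_ta_i+\tau_2g_tb_i\quad(i=1,\dots,r)$$
are linearly independent. The relevant determinants are polynomials in $t$ and $k$ is infinite, so both facts remain true for some $t\neq0$. But $tw=\tau_1g_tv_1-\tau_2g_tv_2$, so all $r+1$ vectors lie in $W_{g_t(V)}$. This contradicts the maximality of $r$.
\end{proof}

We now define $\U$. Some $2n\times2n$ minor of $T_2$ is non-zero, and then the same minor of $T_1-\lambda T_2$ is a polynomial of degree $2n$ in $\lambda$. Hence the set
$$\Lambda=\{\lambda\in k:\ n\le\rank(\tau_1-\lambda\tau_2)<2n\}$$
is finite. Let $\U$ consist of the $V\in\Gr(n,m)$ such that
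$$\dim W_V=r\qquad\text{and}\qquad V\cap\ker(\tau_1-\lambda\tau_2)=0\ \text{ for every }\lambda\in\Lambda.$$
For a basis matrix $A$ of $V$ these conditions read $\rank[T_1A\ \ T_2A]\ge r$ and $\rank\big((T_1-\lambda T_2)A\big)\ge n$, so they are open. Each holds for some $V$, by the definitions of $r$ and $\Lambda$. As they are finite in number and $\Gr(n,m)$ is irreducible, $\U$ is open and dense.

Let $V\in\U$ and let $\tau_1v_1=\tau_2v_2$ with $v_1,v_2\in V$ not both zero. Then the surjection $V\oplus V\to W_V$ given by $(a,b)\mapsto\tau_1a-\tau_2b$ is not injective, so
$$\dim W_V<2n.$$
If $v_2\notin\Span(v_1)$, we can choose $\phi$ with $\phi v_1=0$ and $\phi v_2$ arbitrary. Lemma \ref{lem:perturb} then gives $\im(\tau_2)\subseteq W_V$, contrary to $\rank(\tau_2)\ge2n$. Hence $v_2=\lambda v_1$ for some $\lambda\in k$, and $v_1\ne0$. Now we can choose $\phi v_1$ arbitrarily, and Lemma \ref{lem:perturb} gives $\im(\tau_1-\lambda\tau_2)\subseteq W_V$. Thus $\rank(\tau_1-\lambda\tau_2)<2n$. On the other hand $\lambda\notin\Lambda$, because $v_1$ is a non-zero vector of $V\cap\ker(\tau_1-\lambda\tau_2)$. Therefore $\rank(\tau_1-\lambda\tau_2)<n$. \qed

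\section{Proof of Corollary \ref{cor:unlabeled}}

There are finitely many pairs $\tau_1=\rho_1\pi_1$, $\tau_2=\rho_2\pi_2$, so we may fix one. By Theorem \ref{thm:rank} it suffices to show that $\rank(\tau_1-\lambda\tau_2)\ge n$ for $\lambda\ne\pm1$ in the signed case, and for $\lambda\ne1$ in the unsigned case. As $\rank(\tau_1)\ge n$, we may also assume $\lambda\ne0$.

Let $J$ index the non-zero rows of $T_2$, so that $\#J\ge2n$. Choose a signed permutation matrix $S$, with no signs in the unsigned case, such that the $J\times J$ submatrix of $T_2S$ is the identity $I$. The $J\times J$ submatrix of $(T_1-\lambda T_2)S$ is then $P-\lambda I$, where $P$ has at most one non-zero entry in each row and in each column. These entries are $\pm1$, and they equal $1$ in the unsigned case. Draw an arrow $j\to i$ whenever $P_{ij}\ne0$. This splits $J$ into paths and cycles, and $P$ into corresponding diagonal blocks.

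Let $B$ be such a block, of size $\ell$. For a path $B$ is nilpotent, so $B-\lambda I$ is invertible. For a cycle with $\ell=1$ it is invertible by the restriction on $\lambda$. For a cycle with $\ell\ge2$, a vector in $\ker(B-\lambda I)$ is determined by any one of its coordinates, so the rank is at least $\ell-1$. In every case $\rank(B-\lambda I)\ge\ell/2$. Summing over the blocks gives
$$\rank(\tau_1-\lambda\tau_2)\ge\rank(P-\lambda I)\ge\#J/2\ge n,$$
as required. \qed

\end{document}
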